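\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Pl}{\mathcal P}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\relA}{\overline{\mathcal A}}
\newcommand{\relF}{\overline{\mathcal F}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{On the locality of the relaxed area of graphs of codimension two
in arbitrary dimension}
\author{Claude}
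\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the area of the graph of a map $u\in\BV(\Om;\R^2)$,
$\Om\subset\R^n$, relaxed with respect to strict convergence, is a Borel
measure as a function of the domain. This was known for $n=2$, and was
conjectured by Mucci and Scala for all $n$. For $\R^N$-valued maps the same
method gives the exact range of Sobolev convergences for which the relaxed
area is a measure: setting $k=\min\{n,N\}$, it is $p\ge k-1$ for strong
convergence in $W^{1,p}$, and $p>k-1$ for weak convergence, where $p>1$.
The main point is to join two approximating sequences. We do so by opening
the domain along a set of codimension $k$ and squeezing into the opening
almost minimal solutions of Plateau's problem.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Om\subset\R^n$ be a bounded open set. If $A\subseteq\Om$ is open and
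$v\in C^1(A;\R^N)$, the $n$-dimensional measure of the graph of $v$ is
\[
\A(v,A)=\int_A|\M(\nabla v)|\,dx,
\]
where $\M(\xi)$ lists the minors of the matrix $\xi$ of all orders from $0$
to $\min\{n,N\}$. Each notion of convergence $\tau$ produces an extension of
the area to nonsmooth maps,
\begin{equation}\label{eq:rel}
\relA_\tau(u,A):=\inf\Big\{\liminf_{j\to\infty}\A(v_j,A):\
v_j\in C^1(A;\R^N),\ v_j\overset{\tau}{\to}u\text{ in }A\Big\}.
\end{equation}
We call $\relA_\tau$ \emph{local} if, for all $\Om$ and $u$, the set function
$\relA_\tau(u,\cdot)$ is the restriction to open sets of a Borel measure.
No integral representation is possible without this property.

For scalar functions, locality is classical. In higher codimension De Giorgi
\cite{DG} conjectured, and Acerbi and Dal Maso \cite{AD} proved, that the
$L^1$-relaxed area is not even subadditive. The reason is that an
approximating sequence may connect a singularity to the boundary instead of
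filling it. Even for the vortex $x/|x|$ the resulting problem is very
involved \cite{BES}.

This has motivated the study of $\relA_{\BV}$, the relaxation with respect
to \emph{strict} convergence in $\BV$, for which explicit formulas are known
on several classes of maps \cite{BCS1,BCS2,CM,MS}. Scala \cite{Sc} proved
that $\relA_{\BV}$ is local if $n=2$, for every $N$. Carano and Mucci
\cite{CM} showed that locality fails when both dimension and codimension
exceed two. There remains the case $N=2$, $n\ge3$, in which Mucci and Scala
\cite{MS} expect locality to hold. Our first result confirms this, with no
assumption on the singularities of the map.

\begin{Theorem}\label{teo:primo}
Let $n\ge2$ and $u\in\BV(\Om;\R^2)$. Then $\relA_{\BV}(u,\cdot)$ is the
restriction to the open subsets of $\Om$ of a Borel measure. If this measure
is finite, its absolutely continuous part is $|\M(\nabla u)|\Ln$.
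\end{Theorem}

Thus $\relA_{\BV}$ is local if and only if $\min\{n,N\}\le2$.

The difficulty is to join two sequences $(v_j)$ and $(w_j)$ with the same
limit, since a cut-off interpolation $U_j=\chi v_j+(1-\chi)w_j$ has
uncontrolled Jacobian minors. If $n=2$ the junction takes place across a
curve, and two curves which are strictly close to the same limit are
uniformly close after a reparametrization. If $n\ge3$ it takes place across
a hypersurface, on which the traces can concentrate area in unrelated ways.

Our starting point is the construction used by Bellettini, Paolini and
Tealdi \cite{BPT} to estimate from above the $L^1$-relaxed area of a planar
map jumping on a curve. They open the jump by composing the map with a
transformation which collapses a thin region onto the curve. In that region
they insert a solution of Plateau's problem, squeezed in the normal
variable. In the limit only the area of the inserted surface survives,
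whatever the size of its gradient. We apply this idea to the interpolation
$U_j$, squeezing two variables instead of one. We fix a cubical grid and
collapse almost all of each cube onto its edges, which kills the minors of
order two. What remains open is a thin tube orthogonal to each
two-dimensional face $\sigma$. In the tube we put
\begin{equation}\label{eq:squeeze}
g(x',x'')=X_\sigma(x'/\eta),\qquad x'\in\R^2,\quad x''\in\R^{n-2},
\end{equation}
where $X_\sigma$ is an almost minimal disk spanning the curve
$U_j|_{\partial\sigma}$. As $\eta\to0^+$, the cost of the tube is the area of
$X_\sigma$ times the extent of the tube in $x''$. The regions where tubes
meet have volume $O(\eta^3)$ and cost nothing, because there are no minors
of order three. Hence the two sequences have to be compared only along
\emph{curves}, in any dimension.

The same construction, with $k$ squeezed variables, decides the locality
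question for Sobolev maps in all dimensions and codimensions. Here weak
convergence is meant locally, see Definition \ref{def:adm}.

\begin{Theorem}\label{teo:secondo}
Let $k=\min\{n,N\}$ and $1<p<\infty$. The area relaxed with respect to strong
convergence in $W^{1,p}$ is local if and only if $p\ge k-1$. The area relaxed
with respect to weak convergence is local if and only if $p>k-1$.
\end{Theorem}

The closest earlier results are the measure representation of Fonseca and
Mal\'y \cite{FM} and the computation of its density by Bouchitt\'e, Fonseca
and Mal\'y \cite{BFM}. They concern general integrands with growth of order
$k$ and require $p>k-k/n$, which is more restrictive than $p>k-1$ whenever
$N<n$. The negative part of Theorem \ref{teo:secondo} is only an adaptation
of the examples in \cite{AD,CM}.

Some further comments may be useful. The positive results hold for a class of
integrands that also contains the total variation of the Jacobian. When
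$n\le N$ we show in addition that, on Sobolev maps, these local relaxations
all coincide (Theorem \ref{teo:indep}). In particular the relaxed total
variation of the Jacobian determinant depends neither on $p\in(n-1,n)$ nor
on the choice between weak and strong convergence, as was observed for
special classes of maps in \cite{FFM}. We do not know whether this
independence persists for $n>N$, and we do not compute the singular part of
the relaxed measure.

Retractions onto skeleta, chosen by an averaging argument, go back to Federer
and Fleming \cite{FF}. They are a standard tool for Sobolev maps between
manifolds \cite{Wh,Be}, as is the related opening technique of Brezis and Li
\cite{BL}.

The paper is organized as follows. Section \ref{sec:notation} contains the
notation. In Section \ref{sec:local} we state the joining theorem and deduce
locality from it. The joining theorem is proved in Section \ref{sec:join}.
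In Section \ref{sec:prop} we study the relaxed measure, and in Section
\ref{sec:nonlocal} we treat the nonlocal cases. The known results that we use
are stated in Section \ref{sec:app}.

\section{Notation}\label{sec:notation}
Vectors and matrices carry the Euclidean norm, $|S|=\Ln(S)$ is the Lebesgue
measure of $S$, and $Q:=[-1,1]^n$. We write $\mu=\mu^a\Ln+\mu^s$ for the
Lebesgue decomposition of a measure, and $Du=\nabla u\,\Ln+D^su$. The vector
of the minors of order $h$ is $\M_h(\xi)$. By the Cauchy--Binet formula,
$|\M_h(\xi\zeta)|\le|\M_h(\xi)|\,|\M_h(\zeta)|$.

Until Section \ref{sec:nonlocal}, $k$ is any integer with
$2\le k\le\min\{n,N\}$.

\begin{Definition}[\textbf{Admissible convergences}]\label{def:adm}
An admissible convergence $v_j\overset{\tau}{\to}u$ in $A$, with exponent
$p$, is one of the following.
\begin{itemize}
\item[(a)] \emph{Strict convergence}: $k=2$, $p=1$, $u\in\BV(\Om;\R^N)$,
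$v_j\to u$ in $L^1(A)$ and $\int_A|\nabla v_j|\to|Du|(A)$.
\item[(b)] \emph{Strong convergence}: $k-1\le p<k$, $p>1$,
$u\in W^{1,p}(\Om;\R^N)$ and $v_j\to u$ in $W^{1,p}(A)$.
\item[(c)] \emph{Weak convergence}: $k-1<p<k$, $u\in W^{1,p}(\Om;\R^N)$,
and $v_j\to u$ in $L^p(A)$ and weakly in $W^{1,p}_{\loc}(A)$.
\end{itemize}
\end{Definition}

Set $\nu:=|Du|$ in case (a), and $\nu:=|\nabla u|^p\Ln$ otherwise. In cases
(a) and (b), convergence in $A$ is equivalent to
\begin{equation}\label{eq:conv}
v_j\to u\text{ in }L^p(A),\qquad
\limsup_j\int_A|\nabla v_j|^p\le\nu(A),
\end{equation}
by lower semicontinuity and, in (b), by uniform convexity. In all three cases
it passes to the open sets $B\subseteq A$ with $\nu(A\cap\partial B)=0$.

We say that $v_j\to u$ \emph{locally} in $A$ if $v_j\to u$ in $L^p(A)$ and
$v_j\overset{\tau}{\to}u$ in every open $B\Subset A$ with
$\nu(\partial B)=0$. In cases (a) and (b) the second condition amounts to
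$|\nabla v_j|^p\Ln\to\nu$ in duality with $C_c(A)$. Local convergence passes
to all open subsets.

\begin{Definition}[\textbf{Plateau area}]
Let $\sigma$ be a $k$-dimensional cube and $a\in\Lip(\partial\sigma;\R^N)$.
We set
\[
\Pl(a):=\inf\Big\{\int_\sigma|\M_k(\nabla X)|\,d\mathcal H^k:\
X\in\Lip(\sigma;\R^N),\ X=a\text{ on }\partial\sigma\Big\}.
\]
\end{Definition}

Finally we put
\[
e(\xi):=1+|\xi|^p+|\M_k(\xi)|.
\]
The letter $C$ denotes constants depending only on $n$, $N$, $p$ and on the
constant $c_0$ in \eqref{eq:H} below.

\section{Locality of the relaxed functional}\label{sec:local}

\subsection{Hypotheses on the integrand and statements}
Let $F:\Om\times\R^N\times\R^{N\times n}\to[0,\infty)$ be continuous, and
suppose that for some $c_0\ge1$
\begin{equation}\label{eq:H}
c_0^{-1}|\M_k(\xi)|-c_0(1+|\xi|^p)\le F(x,y,\xi)\le c_0\,e(\xi).
\end{equation}
We set $\F(v,A):=\int_AF(x,v,\nabla v)\,dx$ and define $\relF_\tau$ as in
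\eqref{eq:rel}. The integrand $|\M_k|$ satisfies \eqref{eq:H}. So does
$|\M|$ when $k=\min\{n,N\}$, because $p\ge k-1$.

\begin{Remark}\label{rem:lip}
Locally Lipschitz maps can be used as competitors. Indeed, given
$g\in\Lip_{\loc}(A;\R^N)$, the Meyers--Serrin approximations $\tilde g$ have
locally equibounded gradients. By dominated convergence, both
$\|\tilde g-g\|_{W^{1,p}(A)}$ and
$\int_A|F(x,\tilde g,\nabla\tilde g)-F(x,g,\nabla g)|$ can be made
arbitrarily small.
\end{Remark}

\begin{Theorem}[\textbf{Locality}]\label{teo:local}
Let $\tau$ be admissible and let $F$ satisfy \eqref{eq:H}. Then
$\relF_\tau(u,\cdot)$ is the restriction to the open subsets of $\Om$ of a
Borel measure, possibly infinite.
\end{Theorem}

The proof rests on the following result, whose proof is postponed to Section
\ref{sec:join}.

\begin{Theorem}[\textbf{Joining two sequences}]\label{teo:join}
Let $B\Subset B'$ be bounded open subsets of $\R^n$, let $d:\R^n\to\R$ be
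Lipschitz, let $a<b$, and set
\[
Z:=B\cap\{a<d<b\},\qquad Z':=B'\cap\{a<d<b\}.
\]
Suppose that $Z'\subseteq\Om$, that $v_j,w_j\in C^1(Z';\R^N)$ converge locally
to $u$ in $Z'$, and that
\[
\limsup_j\int_{Z'}e(\nabla v_j)<E,\qquad\limsup_j\int_{Z'}e(\nabla w_j)<E.
\]
Then for every $\eps>0$ there is $j_0$ with the following property. For all
$i,j\ge j_0$ there is $g\in\Lip_{\loc}(Z;\R^N)$ such that $g=v_i$ where
$d<a+\frac{b-a}8$, $g=w_j$ where $d>b-\frac{b-a}8$, and
\begin{equation}\label{eq:join}
\int_Ze(\nabla g)\le CE,\qquad\int_Z|g-u|^p<\eps.
\end{equation}
\end{Theorem}

It is essential that $C$ does not depend on the width of the strip.

\subsection{Proof of Theorem \ref{teo:local}}
We write $\relF(A)$ for $\relF_\tau(u,A)$. Since strict convergence does not
pass to all open subsets, even the monotonicity of $\relF$ needs a proof. We
therefore begin with an auxiliary set function.

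\smallskip
{\tt Step 1}. Definition of $\mu$.

Let $\mathcal R$ be the family of the open sets $B\Subset\Om$ with
$\nu(\partial B)=0$. Every compact subset of $\Om$ has arbitrarily small
neighbourhoods in $\mathcal R$. For $A$ open, set
\[
\mu(A):=\sup\{\relF(B):B\in\mathcal R,\ B\Subset A\}.
\]
Then $\mu$ is increasing and inner regular, and $\mu(\emptyset)=0$.
Restricting sequences to sets of $\mathcal R$, we see that $\mu\le\relF$ and
that $\mu$ is superadditive on disjoint open sets.

\smallskip
{\tt Step 2}. We have $\mu(A_1\cup A_2)\le\mu(A_1)+\mu(A_2)$.

Assume that the right hand side is finite, and let $B\in\mathcal R$ with
$B\Subset A_1\cup A_2$. Choose $B_1,B_2\in\mathcal R$ and an open set $B'$
such that $B_i\Subset A_i$ and $B\Subset B'\Subset B_1\cup B_2$. The compact
set $\overline{B'}\setminus B_2$ lies in $B_1$. We may suppose that it is not
empty, and we let $d$ be the distance from it. Fix $t>0$ with
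$\{d\le2t\}\subset B_1$. Then $S:=\overline{B'}\cap\{t\le d\le2t\}$ is a
compact subset of $B_1\cap B_2$.

Let $v_j\overset{\tau}{\to}u$ in $B_1$ and $w_j\overset{\tau}{\to}u$ in $B_2$
be sequences whose energies have finite limits $L_1$ and $L_2$. By
\eqref{eq:H}, the measures $(e(\nabla v_j)+e(\nabla w_j))\Ln$ are bounded on
$S$. We may suppose that they converge weakly$^*$ on $S$ to a finite measure
$\lambda$. Given $E\in(0,1)$, choose $t\le a<b\le2t$ with
$\lambda(S\cap\{a\le d\le b\})<E$. For $j$ large, Theorem \ref{teo:join} with
$\eps=E$ gives a map $g$ in $B\cap\{a<d<b\}$. We extend it to $B$ by $v_j$
where $d\le a$, and by $w_j$ where $d\ge b$. For $j$ large,
\[
\F(g,B)\le L_1+L_2+CE,\qquad\int_B|g-u|^p\le2E,
\]
and
\[
\int_B|\nabla g|^p\le\int_{\overline B\cap\{d\le a\}}|\nabla v_j|^p
+\int_{\overline B\cap\{d\ge b\}}|\nabla w_j|^p+CE.
\]
The last two integrals are over disjoint compact sets. Hence in cases (a) and
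(b) the right hand side is at most $\nu(\overline B)+CE=\nu(B)+CE$ for $j$
large. In case (c) it is bounded independently of $E$ and $j$. Letting
$E\to0$ we obtain a sequence converging to $u$ in $B$, so that
$\relF(B)\le L_1+L_2$. Therefore
$\relF(B)\le\relF(B_1)+\relF(B_2)\le\mu(A_1)+\mu(A_2)$.

By Theorem \ref{teo:DGL}, $\mu$ extends to a Borel measure.

\smallskip
{\tt Step 3}. We have $\relF(A)\le\mu(A)$ for every open set $A\subseteq\Om$.

Suppose that $\mu(A)<\infty$, fix $\eps>0$, and let
$d:=\dist(\cdot,\R^n\setminus A)$. Choose $t_i\downarrow0$, $i\ge1$, with
$\mu(\{d=t_i\})=0$. Then choose $\delta_i>0$ so small that the intervals
$[t_i-\delta_i,t_i+\delta_i]$ are disjoint, and that the sets
\[
A_0:=\{d>t_1-\delta_1\},\qquad A_i:=\{t_{i+1}-\delta_{i+1}<d<t_i+\delta_i\}
\]
belong to $\mathcal R$ and satisfy $\sum_i\mu(\overline{A_i})\le\mu(A)+\eps$.
By the definition of $\mu$ we have $\relF(A_i)\le\mu(O)$ for every open
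$O\supset\overline{A_i}$. Hence $\relF(A_i)\le\mu(\overline{A_i})$, and there
are sequences $v^i_j\overset{\tau}{\to}u$ in $A_i$ with
$\F(v^i_j,A_i)\le\mu(\overline{A_i})+2^{-i}\eps$ for all $j$. We may suppose
that $e(\nabla v^i_j)\Ln$ converges weakly$^*$ in $A_i$ as $j\to\infty$.

Let $E\in(0,1)$. As in {\tt step 2}, for each $i\ge1$ there is a strip
$Z_i=\{a_i<d<b_i\}\subset\{|d-t_i|<\delta_i/2\}$ in which Theorem
\ref{teo:join} applies to $(v^i_j)_j$ and $(v^{i-1}_j)_j$, with both $E$ and
$\eps$ replaced by $2^{-i}E$. Here $B$ and $B'$ are large balls. The
complement of the strips in $A$ is a union of disjoint compact sets
$K_i\subset A_i$, $i\ge0$.

Choose $j_i$ larger than the thresholds $j_0$ of the strips adjacent to
$K_i$. Take it also so large that $\int_{K_i}|v^i_{j_i}-u|^p\le2^{-i}E$ and,
in cases (a) and (b), $\int_{K_i}|\nabla v^i_{j_i}|^p\le\nu(K_i)+2^{-i}E$. Let
$g_E$ be equal to $v^i_{j_i}$ on $K_i$, and to the joining maps on the strips.
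Then $g_E\in\Lip_{\loc}(A;\R^N)$ and
\[
\F(g_E,A)\le\mu(A)+3\eps+CE,\qquad\int_A|g_E-u|^p\le CE.
\]
In cases (a) and (b) we have $\int_A|\nabla g_E|^p\le\nu(A)+CE$. In case (c)
the maps $g_E$ are bounded in $W^{1,p}_{\loc}(A)$, because $K_i$ stays in a
compact subset of $A_i$ independent of $E$. Thus $g_E\overset{\tau}{\to}u$ in
$A$ as $E\to0$, and $\relF(A)\le\mu(A)+3\eps$. We conclude that
$\relF=\mu$ on open sets. \qed

\section{Proof of Theorem \ref{teo:join}}\label{sec:join}
For $r>0$ and $z\in rQ$, the \emph{grid} of size $r$ and origin $z$ consists
of the cubes $z+2rm+rQ$, $m\in\mathbb Z^n$. Its $h$-faces are the closed
$h$-dimensional faces of these cubes.

\subsection{A continuity result for the Plateau area}
Let $\sigma$ be a $k$-cube and let $H:\partial\sigma\times[0,1]\to\R^N$ be
Lipschitz. We can shrink a competitor into a smaller concentric cube and
place $H$ in the remaining collar. Since $\int|\M_k|$ is invariant under
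bi-Lipschitz changes of $k$ variables,
\begin{equation}\label{eq:collar}
|\Pl(H(\cdot,0))-\Pl(H(\cdot,1))|\le
\int_{\partial\sigma\times[0,1]}|\M_k(\nabla H)|.
\end{equation}
For the affine homotopy this gives
\begin{equation}\label{eq:affine}
|\Pl(a)-\Pl(b)|\le C\|a-b\|_\infty
\int_{\partial\sigma}(|\nabla a|+|\nabla b|)^{k-1}.
\end{equation}
Case (i) of the next lemma is essentially known, see \cite{BCS2}. We include
a short proof.

\begin{Lemma}\label{lem:plateau}
Let $a_j,b_j\in\Lip(\partial\sigma;\R^N)$. Then $\Pl(a_j)-\Pl(b_j)\to0$ in each
of the following cases:
\begin{itemize}
\item[(i)] $k=2$, and on each edge the two sequences converge strictly to the
same $\BV$ map;
\item[(ii)] the two sequences are bounded in $W^{1,s}(\partial\sigma)$ for some
$s>k-1$, and $a_j-b_j\to0$ in $L^1(\partial\sigma)$;
\item[(iii)] $k\ge3$, and the two sequences have the same strong limit in
$W^{1,k-1}(\partial\sigma)$.
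\end{itemize}
\end{Lemma}

\begin{proof}
(i) Strict convergence on an interval implies convergence at the endpoints
and at the continuity points of the limit. Let $L$ be the sum of the
variations of the limit on the four edges, and let $\eps\in(0,1)$. Subdivide
the edges at finitely many continuity points, so that the corresponding
inscribed polygon has length at least $L-\eps$.

On the $l$-th subinterval, let $\ell_l$ be the length of $a_j$, let
$P_l,P_{l+1}$ be its end values, and set $c_l:=|P_{l+1}-P_l|$. For $j$ large,
$\sum_l(\ell_l-c_l)\le2\eps$ and $\sum_l\ell_l\le L+1$. Let
$\vartheta(t)\in[0,1]$ be the fraction of $\ell_l$ covered up to time $t$
(zero if $\ell_l=0$), and set
$\bar a_j:=(1-\vartheta)P_l+\vartheta P_{l+1}$. Then
\begin{align*}
|a_j-\bar a_j|^2&=(1-\vartheta)|a_j-P_l|^2+\vartheta|a_j-P_{l+1}|^2
-\vartheta(1-\vartheta)c_l^2\\
&\le\vartheta(1-\vartheta)(\ell_l^2-c_l^2)\le(L+1)\eps.
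\end{align*}
By \eqref{eq:affine}, $|\Pl(a_j)-\Pl(\bar a_j)|\le C(L+1)^{3/2}\sqrt\eps$.

Let $\hat a_j$ be the piecewise affine interpolation of $a_j$ at the
subdivision points. The affine homotopy between $\bar a_j$ and $\hat a_j$
takes values in a polygon, so $\Pl(\bar a_j)=\Pl(\hat a_j)$ by
\eqref{eq:collar}. The same holds for $b_j$. Finally $\hat a_j-\hat b_j\to0$
uniformly, with bounded lengths, so $\Pl(\hat a_j)-\Pl(\hat b_j)\to0$. The
claim follows since $\eps$ is arbitrary.

(ii) By Morrey's compact embedding $a_j-b_j\to0$ uniformly, and we apply
\eqref{eq:affine}.

(iii) It suffices to prove the claim along a subsequence. Suppose that
$\sigma$ is centred at the origin. By Theorem \ref{teo:ext}, $a_j$ and $b_j$
have Lipschitz extensions converging in $W^{1,k}(\sigma)$ to the same map
$X$. Along a subsequence, for a.e.\ $t\in(0,1)$ their restrictions to
$\partial(t\sigma)$ converge in $W^{1,k}$, and so satisfy (ii). Using
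\eqref{eq:collar} in $\sigma\setminus t\sigma$ we get
\[
\limsup_j|\Pl(a_j)-\Pl(b_j)|\le2\int_{\sigma\setminus t\sigma}|\M_k(\nabla X)|,
\]
and we let $t\to1$.
\end{proof}

\begin{Lemma}[\textbf{Choice of the grid}]\label{lem:grid}
Let $v_j,U_j\in C^1(A;\R^N)$ converge locally to $u$ in $A$, let $K\subset A$
be compact, and let $r>0$. Let $I_j:rQ\to[0,\infty]$ be measurable, with
$\limsup_j\fint_{rQ}I_j<E$. Then for every $z$ in a set of positive measure
there is a subsequence along which $I_j(z)<E$ and
\[
\Pl(U_j|_{\partial\sigma})-\Pl(v_j|_{\partial\sigma})\to0
\]
for all $k$-faces $\sigma\subset K$ of the grid of size $r$ and origin $z$.
\end{Lemma}

\begin{proof}
By Fubini's theorem there is a subsequence such that, for a.e.\ $z$, both
sequences converge to $u$ in $L^p$ on every $(k-1)$-face contained in $K$. In
case (b) we may require convergence in $W^{1,p}$ on these faces.

In case (a) we may require strict convergence. To see this, fix a coordinate
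direction $\mathbf e_i$. On the open set of the points $x$ with
$[x,x+2r\mathbf e_i]\subset A$, let $L_j(x)$ and $L(x)$ be the variations of
$v_j$ and $u$ on the open segment. By lower semicontinuity
$\liminf_jL_j\ge L$ a.e., so $(L-L_j)^+\to0$ in $L^1_{\loc}$. If $\varphi$ is
continuous with compact support in that open set, and
$\tilde\varphi(x):=\int_0^{2r}\varphi(x-t\mathbf e_i)\,dt$, Theorem
\ref{teo:BV} gives
\[
\int\varphi L_j=\int\tilde\varphi\,|\partial_iv_j|\ \to\
\int\tilde\varphi\,d|D_iu|=\int\varphi L.
\]
Hence $L_j\to L$ in $L^1_{\loc}$, and a.e.\ along a subsequence. The same
argument applies to $U_j$.

Now let $S_j(z)$ be the integral of $|\nabla v_j|^p+|\nabla U_j|^p$ over the
$(k-1)$-faces contained in $K$. The mean of $S_j$ is bounded in $j$. For
$\kappa>0$ small, Fatou's lemma gives
$\fint_{rQ}\liminf_j(I_j+\kappa S_j)<E$. So for $z$ in a set of positive
measure we have $I_j(z)+\kappa S_j(z)<E$ along a further subsequence. We apply
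Lemma \ref{lem:plateau}: part (i) in case (a), part (ii) if $p>k-1$, and part
(iii) in case (b) with $p=k-1$.
\end{proof}

\subsection{The opening map}
For $y\in Q$ let $\rho(y)$ be the $k$-th smallest of the numbers
$|y_1|,\dots,|y_n|$. The function $\rho$ is $1$-Lipschitz and
$|\{\rho<t\}|\le Ct^k$, so that $1/\rho\in L^s(Q)$ for $s<k$. For
$\eta\in(0,1)$ define $\phi_\eta:Q\to Q$ by
\[
(\phi_\eta(y))_i:=\frac{y_i}{\max\{|y_i|,\rho(y),\eta\}}.
\]
The map $\omega_\eta(y):=\phi_\eta(y)-y$ takes the same values on opposite
faces of $Q$. We extend $\omega_\eta$ and $\rho$ periodically. Then
$\omega_\eta$ is Lipschitz on $\R^n$, and
\begin{equation}\label{eq:gradphi}
|\omega_\eta|\le\sqrt n,\qquad
|\nabla\phi_\eta|\le\frac{C}{\max\{\rho,\eta\}}.
\end{equation}
Up to a null set, $Q$ is divided into three parts.
\begin{itemize}
\item[-] \textbf{Collapsed region}: $\rho>\eta$. Here at most $k-1$ coordinates
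of $\phi_\eta$ differ from $\pm1$. So $\phi_\eta$ takes values in the
$(k-1)$-faces of $Q$, and $\M_k(\nabla\phi_\eta)=0$ a.e.
\item[-] \textbf{Tubes}: exactly $k$ coordinates satisfy $|y_i|<\eta$. There
is one tube for each $k$-face of $Q$. Up to a symmetry of $Q$ it is
$(-\eta,\eta)^k\times(\eta,1)^{n-k}$, and on it
$\phi_\eta(y',y'')=(y'/\eta,1,\dots,1)$.
\item[-] \textbf{Junctions}: more than $k$ coordinates satisfy $|y_i|<\eta$.
This set has measure at most $C\eta^{k+1}$.
\end{itemize}
In particular, by \eqref{eq:gradphi},
\begin{equation}\label{eq:ephi}
\int_Qe(\nabla\phi_\eta)\le C\qquad\text{for all }\eta\in(0,1).
\end{equation}

Let $\theta\in C^1(\R^n;[0,1])$ satisfy $r\sqrt n\,|\nabla\theta|\le1/2$. We
localize the opening by setting
\[
\Phi(x)=\Phi_{z,\eta}(x):=x+r\,\theta(x)\,\omega_\eta\Big(\frac{x-z}r\Big).
\]
By convexity, $\Phi$ maps every cube of the grid of size $r$ and origin $z$
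into itself.

\begin{Lemma}[\textbf{Averaging}]\label{lem:average}
Let $V\in C^1(A;\R^N)$, and let $K$ be a compact set whose closed
$r\sqrt n$-neighbourhood lies in $A$. Then, for every $\eta$,
\begin{align*}
\fint_{rQ}\int_K\Big(|\nabla(V\circ\Phi)|^p+r^{-p}|V\circ\Phi-V|^p\Big)dx\,dz
&\le C\int_A|\nabla V|^p,\\
\fint_{rQ}\int_K|\M_k(\nabla(V\circ\Phi))|\,dx\,dz&\le C\int_A|\M_k(\nabla V)|.
\end{align*}
\end{Lemma}

\begin{proof}
For fixed $y$ and $t\in[0,1]$, the map $x\mapsto x+tr\theta(x)\omega_\eta(y)$
is a diffeomorphism of $\R^n$ with Jacobian determinant at least $1/2$. Let
$G\ge0$, and let $\psi\ge0$ be periodic. Substituting $y=(x-z)/r$ in the
integral over $z$ and then using Fubini's theorem, we get
\begin{equation}\label{eq:average}
\fint_{rQ}\int_KG\big(x+t(\Phi(x)-x)\big)\,\psi\Big(\frac{x-z}r\Big)dx\,dz
\le2\fint_Q\psi\int_AG.
\end{equation}
The matrix $\nabla\Phi(x)$ differs from $\theta(x)\nabla\phi_\eta(y)$ by a
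matrix of norm at most $C$. Since $p\ge k-1$, expanding the minors gives
$e(\nabla\Phi(x))\le Ce(\nabla\phi_\eta(y))$. The estimates for the gradient
and for the minors follow from the chain rule, from \eqref{eq:average} with
$t=1$ and $\psi=e(\nabla\phi_\eta)$, and from \eqref{eq:ephi}. For the
remaining term we use
\[
|V(\Phi(x))-V(x)|^p\le Cr^p\int_0^1|\nabla V(x+t(\Phi(x)-x))|^p\,dt
\]
and \eqref{eq:average} with $\psi=1$.
\end{proof}

The next lemma is the counterpart of the computation made in \cite{BPT} in
the opened fracture.

\begin{Lemma}[\textbf{Squeezing}]\label{lem:squeeze}
Let $D$ be a cube of the grid on which $\theta=1$, and let
$V\in\Lip(D;\R^N)$. Then
\[
\lim_{\eta\to0^+}\int_D|\M_k(\nabla(V\circ\Phi))|
=r^{n-k}\sum_{\sigma}\int_\sigma|\M_k(\nabla(V|_\sigma))|\,d\mathcal H^k,
\]
where the sum is over the $k$-faces of $D$. If $V$ vanishes on the
$(k-1)$-faces of $D$, then $V\circ\Phi\to0$ in $W^{1,s}(D)$ for all
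$s\in[1,k)$.
\end{Lemma}

\begin{proof}
On $D$ the map $\Phi$ is a rescaled copy of $\phi_\eta$, and
$|\nabla(V\circ\Phi)|\le C\,\Lip(V)/\eta$. Near almost every point of the
collapsed region, $V\circ\Phi$ factors through a $(k-1)$-face, so its minors
of order $k$ vanish. In the tube of $\sigma$ the map has the form
\eqref{eq:squeeze}, with $x'\in\R^k$. The integral over the tube is therefore
exactly $((1-\eta)r)^{n-k}\int_\sigma|\M_k(\nabla(V|_\sigma))|$. The junctions
contribute $O(\eta^{k+1}\eta^{-k})$.

If $V$ vanishes on the $(k-1)$-faces, then $V\circ\Phi$ vanishes in the
collapsed region. Hence $\|V\circ\Phi\|^s_{W^{1,s}(D)}=O(\eta^{k-s})$.
\end{proof}

\subsection{Construction of the joining map}
We may suppose that $a=0$ and $b=1$. If the theorem were false, it would fail
along some pairs of indices $(i_l,j_l)$ with $i_l,j_l\to\infty$. After
relabelling, it is therefore enough to construct $g$ for $i=j$ and for
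infinitely many $j$.

\smallskip
{\tt Step 1}. The interpolation $U_j$.

Choose smooth functions $\chi,\theta:\R^n\to[0,1]$ with bounded gradients such
that
\begin{align*}
&\chi=1\text{ on }\{d\le\tfrac38\},&&\chi=0\text{ on }\{d\ge\tfrac58\},\\
&\theta=1\text{ on }\{\tfrac14\le d\le\tfrac34\},&&
\theta=0\text{ outside }\{\tfrac18<d<\tfrac78\},
\end{align*}
and set $U_j:=\chi v_j+(1-\chi)w_j$. The term $(v_j-w_j)\otimes\nabla\chi$
tends to zero in $L^p(Z')$. By the convexity of $|\cdot|^p$ it follows that
$U_j\to u$ locally in $Z'$, and that $\limsup_j\int_{Z'}|\nabla U_j|^p<2E$.

\smallskip
{\tt Step 2}. The grid.

The set $K_0:=\overline B\cap\{\frac18\le d\le\frac78\}$ is a compact subset of
$Z'$. Fix $r>0$ so small that the closed $3r\sqrt n$-neighbourhood of $K_0$
lies in $Z'$, and that
\[
r\sqrt n\,|\nabla\theta|\le\tfrac12,\qquad 5r\sqrt n\,\Lip(d)<\tfrac18.
\]
Let $K$ be the closed $2r\sqrt n$-neighbourhood of $K_0$. It contains every
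cube of the grid that meets $K_0$. Define
\begin{align*}
I_{j,\eta}(z):=\int_K\Big(&|\nabla(U_j\circ\Phi)|^p+r^{-p}|U_j\circ\Phi-U_j|^p\\
&+|\M_k(\nabla(v_j\circ\Phi))|+|\M_k(\nabla(w_j\circ\Phi))|\Big)dx,
\end{align*}
and $I_j:=\liminf_{l\to\infty}I_{j,1/l}$. Notice that the minors of $U_j$ do
not appear. By Lemma \ref{lem:average} and Fatou's lemma,
$\limsup_j\fint I_j<CE$. Lemma \ref{lem:grid} gives an origin $z$, a
subsequence and positive numbers $\delta_j\to0$ such that
\begin{equation}\label{eq:Ij}
I_j(z)<CE,\qquad
\Pl(U_j|_{\partial\sigma})<\Pl(v_j|_{\partial\sigma})+\delta_j
\end{equation}
for all $k$-faces $\sigma\subset K$. From now on the grid is fixed.

\smallskip
{\tt Step 3}. Insertion of the Plateau surfaces.

Call a cube of the grid \emph{selected} if it meets both $\overline B$ and
$\{\frac38\le d\le\frac58\}$. Selected cubes meet $K_0$. On a cube which meets
$K_0$ and is not selected, $U_j$ is identically equal either to $v_j$ or to
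$w_j$. Let $O$ be the open $r$-neighbourhood of the union of the selected
cubes. By the choice of $r$, every cube meeting $O$ lies in
$\{\frac14<d<\frac34\}$, where $\theta=1$.

Let $\sigma$ be a $k$-face of a selected cube. By \eqref{eq:Ij} there is
$X_\sigma\in\Lip(\sigma;\R^N)$, equal to $U_j$ on $\partial\sigma$, with
\[
\int_\sigma|\M_k(\nabla X_\sigma)|\le
\int_\sigma|\M_k(\nabla(v_j|_\sigma))|+\delta_j.
\]
Set $h:=X_\sigma-U_j$ on each of these faces. Set $h:=0$ on all other
$k$-faces and outside $O$. This function is Lipschitz. Indeed, it vanishes on
$\partial\sigma$, and the distance of a point $x\in\sigma$ from the other
$k$-faces and from $\R^n\setminus O$ is at least $\dist(x,\partial\sigma)$.
Extend $h$ to a Lipschitz map on $\R^n$ in any way, and define
\[
W:=U_j+h,\qquad g:=W\circ\Phi_{z,\eta}\quad\text{in }Z.
\]
We have no bound on the Lipschitz constant of $W$, but $W$ does not depend on
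$\eta$. In $Z\setminus K_0$ we have $\theta=0$ and $h=0$. So $g$ is equal
there to $v_j$ or to $w_j$, as required.

\smallskip
{\tt Step 4}. Proof of \eqref{eq:join}.

Let $D$ be a cube meeting $K_0$. If $D$ does not meet $O$, then $W\circ\Phi$
is equal on $D$ to $v_j\circ\Phi$ or to $w_j\circ\Phi$. If $D$ meets $O$, then
$\theta=1$ on $D$. In this case every $k$-face $\sigma$ of $D$ satisfies
\[
\int_\sigma|\M_k(\nabla(W|_\sigma))|\le
\int_\sigma|\M_k(\nabla(v_j|_\sigma))|
+\int_\sigma|\M_k(\nabla(w_j|_\sigma))|+\delta_j,
\]
because $W|_\sigma$ is one of $X_\sigma$, $v_j|_\sigma$, $w_j|_\sigma$. Apply
Lemma \ref{lem:squeeze} to $W$, $v_j$ and $w_j$ on the cubes of the second
kind, and sum over all $D$. For fixed $j$ and $\eta\to0$ we obtain
\[
\int_{Z\cap K_0}|\M_k(\nabla g)|\le I_{j,\eta}(z)+c\,\delta_j+o(1),
\]
where $c$ depends on the grid but not on $j$. Moreover $h$ vanishes on the
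$(k-1)$-faces. By the same lemma, $g-U_j\circ\Phi=h\circ\Phi\to0$ in
$W^{1,p}(Z)$ as $\eta\to0$.

Take $j$ large in our subsequence. By \eqref{eq:Ij} there are arbitrarily
small $\eta$ with $I_{j,\eta}(z)<CE$. For such an $\eta$, small enough,
\[
\int_Ze(\nabla g)\le CE,\qquad
\int_Z|g-u|^p\le Cr^pE+C\int_{Z}|U_j-u|^p.
\]
The last quantity is smaller than $\eps$ for $j$ large, provided that $r$ was
chosen small enough in {\tt step 2}. \qed

\section{Some properties of the relaxed measure}\label{sec:prop}

\subsection{Hypotheses and statements}
In this section $F=F(\xi)$ satisfies \eqref{eq:H} and is quasiconvex. This
means that $\int_BF(\nabla g)\ge|B|F(\xi)$ whenever $g$ is Lipschitz on a ball
$B$ and $g(x)=\xi x$ on $\partial B$. The polyconvex integrands $|\M|$ and
$|\M_k|$ are quasiconvex. We denote by $\mu$ the measure given by Theorem
\ref{teo:local}.

\begin{Theorem}[\textbf{Absolutely continuous part}]\label{teo:density}
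If $\mu(\Om)<\infty$, then $\mu^a=F(\nabla u)$ a.e.\ in $\Om$.
\end{Theorem}

\begin{Theorem}[\textbf{Independence of the convergence}]\label{teo:indep}
Let $k=n\le N$, and let $F=|\M|$ or $F=|\M_n|$. Let
$u\in W^{1,q}(\Om;\R^N)$ with $n-1<q<n$. Then $\relF_\tau(u,\cdot)$ is the same
for all admissible convergences $\tau$ with exponent $p\le q$.
\end{Theorem}

Theorem \ref{teo:primo} is the case $k=N=2$, $F=|\M|$ of Theorems
\ref{teo:local} and \ref{teo:density}, with the convergence (a).

\subsection{Proof of Theorem \ref{teo:density}}
We use a blow-up and covering argument in the spirit of \cite{BFM}.

\begin{Lemma}\label{lem:blowup}
Let $v_j\in C^1(\Om;\R^N)$ converge locally to $u$. Suppose that
$F(\nabla v_j)\Ln$ converges weakly$^*$ to a finite measure $\hat\mu$, and
$e(\nabla v_j)\Ln$ to a Radon measure $\lambda$. Then:
\begin{itemize}
\item[(i)] $F(\nabla u)\le\hat\mu^a$ a.e.;
\item[(ii)] for every $\delta>0$ there is an open set $G\Subset\Om$ with
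$|\Om\setminus G|<\delta$ such that, for $j$ large, there is
$\hat v_j\in\Lip_{\loc}(\Om;\R^N)$, equal to $v_j$ outside $G$, with
\[
\F(\hat v_j,G)\le\int_GF(\nabla u)+\delta,\quad
\int_G|\nabla\hat v_j|^p\le\nu(G)+\delta,\quad
\int_G|\hat v_j-u|^p\le\delta.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Almost every $x$ has the following properties, where $\xi:=\nabla u(x)$. The
map $u$ is differentiable at $x$ in the $L^p$ sense. The measures $\nu$,
$\hat\mu$ and $\lambda$ have the finite densities $|\xi|^p$, $\hat\mu^a(x)$ and
$\lambda^a(x)$ at $x$.

Let $s_l\to0^+$. If $j_l$ is large enough in terms of $s_l$, the maps
\[
V_l(y):=\frac{v_{j_l}(x+s_ly)-u(x)}{s_l}
\]
converge to $y\mapsto\xi y$ in the unit ball $B_1$, in the sense of $\tau$.
They also satisfy $\limsup_l\F(V_l,B_1)\le\hat\mu^a(x)|B_1|$ and, for a given
$t\in(0,1)$,
\[
\limsup_l\int_{\{1-t<|y|<1\}}e(\nabla V_l)\le Ct\,\lambda^a(x).
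\]
By Theorem \ref{teo:join} we can join $V_l$ and $\xi y$ in this annulus, in
either order, at a cost of at most $Ct(\lambda^a(x)+e(\xi))$.

First put $V_l$ inside and $\xi y$ outside. Quasiconvexity gives
$F(\xi)\le\hat\mu^a(x)+Ct(\lambda^a(x)+e(\xi))$, and (i) follows. In particular
$F(\nabla u)\in L^1(\Om)$, and we may assume that $x$ is one of its Lebesgue
points.

Let $\delta'>0$. We claim that for every sufficiently small ball $B$ centred
at $x$, and for all large $j$, there is a Lipschitz map $g$ on $B$, equal to
$v_j$ near $\partial B$, with
\[
\F(g,B)\le\int_BF(\nabla u)+\delta'|B|,\quad
\int_B|\nabla g|^p\le\nu(B)+\delta'|B|,\quad\int_B|g-u|^p\le\delta'|B|.
\]
If not, there are radii $s_l\to0$, and arbitrarily large indices $j_l$, for
which no such $g$ exists. Put $\xi y$ inside and $V_l$ outside, with $t$ small
in terms of $\delta'$ and $x$. Scaling back, we obtain such a $g$ for $l$
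large, which is a contradiction.

By Vitali's covering theorem, finitely many of these balls, with disjoint
closures contained in $\Om$, cover $\Om$ up to a set of measure less than
$\delta$. Taking $\delta'=\delta/|\Om|$ we get (ii).
\end{proof}

Fix $\eps>0$ and choose $v_j\overset{\tau}{\to}u$ in $\Om$ with
$\lim_j\F(v_j,\Om)\le\mu(\Om)+\eps$. A subsequence satisfies the hypotheses of
the lemma. For $B\in\mathcal R$ we have
$\mu(B)\le\liminf_j\F(v_j,B)\le\hat\mu(\overline B)$. Therefore
\begin{equation}\label{eq:hatmu}
\mu\le\hat\mu,\qquad(\hat\mu-\mu)(\Om)\le\eps.
\end{equation}
By (i), $\int_\Om(F(\nabla u)-\mu^a)^+\le\eps$.

For the opposite inequality we use (ii). In cases (a) and (b),
\[
\limsup_j\int_{\Om\setminus G}|\nabla v_j|^p\le\nu(\Om)-\nu(G).
\]
In case (c) the maps $\hat v_j$ are bounded in $W^{1,p}_{\loc}$, uniformly for
$\delta\le1$. Hence, as $\delta\to0$, a diagonal sequence of the $\hat v_j$
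converges to $u$ in $\Om$ in the sense of $\tau$. Since
\[
\limsup_j\F(\hat v_j,\Om)\le\mu(\Om)+\eps-\hat\mu(G)+\int_GF(\nabla u)+\delta
\]
and $\hat\mu(G)\ge\int_G\mu^a$, we obtain
$\int_\Om(\mu^a-F(\nabla u))\le\eps$. The theorem follows by letting
$\eps\to0$. \qed

\subsection{Proof of Theorem \ref{teo:indep}}
Let $\mu_q$ be the measure corresponding to strong convergence in $W^{1,q}$.
Clearly $\mu\le\mu_q$. Since $\Om$ can be replaced by any open subset, it is
enough to show that $\mu_q(B)\le\mu(\Om)$ when $\mu(\Om)<\infty$ and
$B\Subset\Om$ is open. Fix $\eps>0$, and take $v_j$ and $\hat\mu$ as in
\eqref{eq:hatmu}. In this proof constants may also depend on $q$.

\smallskip
{\tt Step 1}. Removal of the concentrations of the gradients.

Take smooth maps $U_j\to u$ in $W^{1,q}(\Om)$, and use the opening map with
$\theta\equiv1$ and $r$ small. By \eqref{eq:gradphi} and the substitution used
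for \eqref{eq:average},
\[
\fint_{rQ}\int_B\big(|\nabla(U_j\circ\Phi)|^q-\Lambda\big)^+dx\,dz\le
\fint_Q\int_\Om\big(C\rho(y)^{-q}|\nabla U_j(x)|^q-\Lambda\big)^+dx\,dy.
\]
Since $q<n$, we can fix $\Lambda$ so that the right hand side is at most
$\eps/2$ for all $j$. Set
\[
I_j(z):=\liminf_{l\to\infty}\int_B\Big(\big(|\nabla(U_j\circ\Phi_{z,1/l})|^q
-\Lambda\big)^++r^{-1}|U_j\circ\Phi_{z,1/l}-U_j|^q\Big)dx.
\]
By Lemma \ref{lem:average} with exponent $q$, the mean of $I_j$ is at most
$\eps/2+O(r^{q-1})$, which is less than $\eps$ for $r$ small.

Apply Lemma \ref{lem:grid}, for the convergence $\tau$, choosing $z$ so that
$\hat\mu$ does not charge the boundaries of the cubes. Now the $k$-faces are
the cubes $D$ themselves, and $\Pl(v_j|_{\partial D})\le\F(v_j,D)$. For $j$ large
in the subsequence, replace $U_j$ in each cube meeting $\overline B$ by an
almost minimizer for $\Pl(U_j|_{\partial D})$, and compose with $\Phi$. By Lemma
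\ref{lem:squeeze}, for a suitable small $\eta$ we get Lipschitz maps $g_r$
such that $g_r\to u$ in $L^q(B)$ as $r\to0$, and
\begin{equation}\label{eq:gr}
\int_B(|\nabla g_r|^q-\Lambda)^+<\eps,\qquad
\int_{D\cap B}|\M_n(\nabla g_r)|<\hat\mu(D)+r^{n+1}
\end{equation}
for each of these cubes. By mollification we may take $g_r\in C^1(B;\R^N)$.

\smallskip
{\tt Step 2}. Removal of the oscillations.

By \eqref{eq:gr}, a sequence of the $g_r$ satisfies the hypotheses of Lemma
\ref{lem:blowup} in $B$, for the convergence (c) with exponent $q$. Let $G$
and $\hat g_r$ be given by part (ii), with $\delta=\eps/(1+\Lambda)$. By
\eqref{eq:gr} and \eqref{eq:hatmu},
\begin{gather*}
\int_{B\setminus G}(1+|\nabla g_r|^q)\le2\eps,\\
\limsup_{r\to0}\int_{B\setminus G}|\M_n(\nabla g_r)|
\le\hat\mu(\overline B\setminus G)\le\mu(\Om\setminus G)+\eps.
\end{gather*}
We have $F(\xi)\le|\M_n(\xi)|+C(1+|\xi|^q)$, and $\int_GF(\nabla u)\le\mu(G)$
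by Theorem \ref{teo:density}. Hence, for $r$ small,
\[
\F(\hat g_r,B)\le\mu(\Om)+C\eps,\quad
\int_B|\nabla\hat g_r|^q\le\int_B|\nabla u|^q+3\eps,\quad
\int_B|\hat g_r-u|^q\le2\eps.
\]
As $\eps\to0$ these maps converge strongly in $W^{1,q}(B)$, by
\eqref{eq:conv}. Thus $\mu_q(B)\le\mu(\Om)$. \qed

\section{The nonlocal cases}\label{sec:nonlocal}
In this section $k=\min\{n,N\}$. The following example is the one of
\cite{AD}, see also \cite{CM}. We only check the convergences to which it
applies.

\begin{Proposition}\label{prop:nonlocal}
Let $k\ge3$. Let $\tau$ be strict convergence, or strong convergence in
$W^{1,p}$ with $p<k-1$, or weak convergence with $p\le k-1$. Then there are
$\Om$ and $u\in W^{1,k-1}(\Om;\R^N)$ such that $\relA_\tau(u,\cdot)$ is not
subadditive.
\end{Proposition}

\begin{proof}
Write $x=(x',x'')\in\R^k\times\R^{n-k}$, and set
\[
u(x):=(x'/|x'|,0)\in\R^k\times\R^{N-k},\qquad
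\Om_s:=\{|x'|<s\}\times(0,1)^{n-k}.
\]
Let $\Om:=\Om_R$, with $R>1$ as in Theorem \ref{teo:AD}. Given a sequence
converging to $u$ in $L^1(\Om)$, we keep its first $k$ components and restrict
them to the slices $x''=\text{const}$. Theorem \ref{teo:AD} and Fatou's lemma
give
\begin{equation}\label{eq:lower}
\relA_\tau(u,\Om)\ge\int_\Om|\M(\nabla u)|+\alpha_k,
\end{equation}
where $\alpha_k$ is the volume of the unit ball of $\R^k$.

Let $f_\eps:\mathbb S^{k-1}\to\mathbb S^{k-1}$ be the identity outside the polar
cap of radius $\eps$. On the cap, let it change the polar angle $\vartheta$
into $\pi-\vartheta(\pi-\eps)/\eps$. There $|\nabla f_\eps|\le C/\eps$, so that
$\int|\nabla f_\eps|^{k-1}\le C$. The image of $f_\eps$ misses the open cap.
Hence $f_\eps$ has a Lipschitz extension $\tilde f_\eps$ to the unit ball, with
values in $\mathbb S^{k-1}$. Set
\[
v_\eps(x):=(f_\eps(x'/|x'|),0)\ \text{ if }|x'|\ge\delta,\qquad
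v_\eps(x):=(\tilde f_\eps(x'/\delta),0)\ \text{ if }|x'|<\delta.
\]
Fix $s\in(0,1)$. If $\delta=\delta(\eps)$ tends to zero fast enough, then
$\int_{\Om_s}|\nabla v_\eps|^{k-1}\le Cs$. Moreover $v_\eps=u$ outside a set
whose measure tends to zero. So $v_\eps\to u$ weakly in $W^{1,k-1}(\Om_s)$,
strongly in $W^{1,p}(\Om_s)$ for $1\le p<k-1$, and therefore also strictly.

Since $\M_k(\nabla v_\eps)=0$, we get $\relA_\tau(u,\Om_s)\le Cs$. On
$A:=\Om\cap\{|x'|>s/2\}$ the map $u$ is smooth, so
$\relA_\tau(u,A)\le\int_\Om|\M(\nabla u)|$. As $\Om=A\cup\Om_s$, subadditivity
would contradict \eqref{eq:lower} for $s$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:secondo}]
If $p\ge k$, both relaxations are equal to $\int_A|\M(\nabla u)|$, by the
density of smooth maps in $W^{1,p}(A)$ and Theorem \ref{teo:AD}. The other
positive cases are contained in Theorem \ref{teo:local}. In the negative cases
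$k\ge3$, since $p>1$, and Proposition \ref{prop:nonlocal} applies.
\end{proof}

\section{Appendix: known results used in the proofs}\label{sec:app}

\begin{Theorem}[\textbf{De Giorgi--Letta criterion}]\label{teo:DGL}
Let $\mu$ be an increasing function from the open subsets of $\Om$ to
$[0,\infty]$, with $\mu(\emptyset)=0$. Suppose that $\mu$ is subadditive, that
it is superadditive on disjoint sets, and that
$\mu(A)=\sup\{\mu(B):B\Subset A\}$. Then $\mu$ is the restriction of a Borel
measure.
\end{Theorem}
\begin{proof}See \cite[Theorem 1.53]{AFP}.\end{proof}

\begin{Theorem}[\textbf{Strict convergence and slicing}]\label{teo:BV}
If $v_j\to u$ strictly in $\BV(A;\R^N)$, then $|D_iv_j|\to|D_iu|$ weakly$^*$
in $A$ for $i=1,\dots,n$. Moreover $|D_iu|$ is the integral, over the lines
parallel to $\mathbf e_i$, of the variation measures of the one-dimensional
sections of $u$.
\end{Theorem}
\begin{proof}
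The first assertion is a case of Reshetnyak's continuity theorem. See
\cite[Theorems 2.39 and 3.103]{AFP}.
\end{proof}

\begin{Theorem}[\textbf{Extension from the boundary}]\label{teo:ext}
Let $\sigma$ be a $k$-cube, $k\ge3$. There is a bounded linear extension
operator from $W^{1,k-1}(\partial\sigma)$ to $W^{1,k}(\sigma)$ which sends
Lipschitz maps to Lipschitz maps.
\end{Theorem}
\begin{proof}
Compose the embedding of $W^{1,k-1}(\partial\sigma)$ into
$W^{1-1/k,k}(\partial\sigma)$, see \cite[Section 2.7.1]{Tr}, with Gagliardo's
extension by local averages \cite{Ga}.
\end{proof}

\begin{Theorem}[\textbf{The $L^1$-relaxed area}]\label{teo:AD}
For every $u\in\BV(A;\R^N)$,
\[
\relA_{L^1}(u,A)\ge\int_A|\M(\nabla u)|\,dx+|D^su|(A).
\]
If $n=N=k\ge2$, $u(x)=x/|x|$ and $R$ is large enough, then
\[
\relA_{L^1}(u,B_R)=\int_{B_R}|\M(\nabla u)|\,dx+\alpha_k,
\]
where $B_R=\{|x|<R\}$ and $\alpha_k=|B_1|$.
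\end{Theorem}
\begin{proof}See \cite[Theorem 2.7 and Lemma 5.2]{AD}.\end{proof}

\end{document}
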